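# Bounded skew Littlewood identities for spin Hall–Littlewood functions, and Tracy–Widom laws for the largest parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ding evaluated a two-parameter skew Littlewood sum of stable spin Hall–Littlewood functions. Gavrilova and Korotkikh extended the evaluation to column-dependent spins. We evaluate every truncation $\lambda_1\le L$ of this sum, for every inner partition and arbitrary spins. Their identities are the limit $L\to\infty$, and the two-parameter bounded identity of Rains and Warnaar is a non-skew, zero-spin case. From the new identity we prove that the largest parts under the half-space spin Hall–Littlewood measure converge jointly to the GOE edge point process. At the even-column boundary the limit is the GSE edge process. For the largest part we also compute a crossover between the two.

## 1. Introduction

### 1.1. Setting

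Fix $0\le q<1$, spins $s_1,s_2,\ldots\in(-1,1)$, and $a,b\in\mathbb C$. Write $\lambda'$ for the conjugate of a partition $\lambda$, and $m_j(\lambda)$ for the multiplicity of $j$. The higher spin vertex weights, with arguments (bottom, left; top, right), are

$$
\begin{aligned}
\mathsf w_{x,s}(i,0;i,0)&=\frac{1-sxq^i}{1-sx},&\mathsf w_{x,s}(i,1;i,1)&=\frac{x-sq^i}{1-sx},\\
\mathsf w_{x,s}(i,1;i+1,0)&=\frac{1-q^{i+1}}{1-sx},&\mathsf w_{x,s}(i+1,0;i,1)&=\frac{x(1-s^2q^i)}{1-sx}.
\end{aligned}
$$

If $\delta_j=\lambda'_j-\mu'_j\in\{0,1\}$ for all $j$, put

$$
g_{\lambda/\mu}(x)=x^{\delta_1}\prod_{j\ge1}\mathsf w_{x,s_j}(m_j(\mu),\delta_j;m_j(\lambda),\delta_{j+1}),\qquad
f_{\lambda/\mu}=\frac{\mathsf c(\lambda)}{\mathsf c(\mu)}\,g_{\lambda/\mu},
$$

where $\mathsf c(\lambda)=\prod_j(s_j^2;q)_{m_j(\lambda)}/(q;q)_{m_j(\lambda)}$. Otherwise both functions are zero. In several variables $\mathbf x=(x_1,\ldots,x_n)$ they are defined by branching, that is, by summing products over chains from $\mu$ to $\lambda$.

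Let $(a_j,b_j)$ be either ordering of $(a,b)$ for odd $j$, and either ordering of $(1,ab)$ for even $j$. Define

$$
\sum_{m\ge0}\frac{(s_j^2;q)_m}{(q;q)_m}\theta_j(m)z^m=\frac{(-s_ja_{j+1}z,\,-s_jb_{j+1}z;q)_\infty}{(a_jz,\,b_jz;q)_\infty},\qquad W_\lambda=\prod_{j\ge1}\theta_j(m_j(\lambda)).\tag{1}
$$

For equal spins and $(a,b)=(-t\zeta,1/\zeta)$, these are the weights $W_\lambda(t,\zeta)$ of [CD, §2.3]. Finally put

$$
p(x)=(1+ax)(1+bx),\qquad \Phi_+(x)=\frac{p(x)}{1-x^2},\qquad \Pi(x,y)=\frac{1-qxy}{1-xy},
$$

$$
Z(\mathbf x)=\prod_i\Phi_+(x_i)\prod_{i<j}\Pi(x_i,x_j),\qquad G_\mu(\mathbf x)=\sum_{\nu\subseteq\mu}W_\nu\, g_{\mu/\nu}(\mathbf x).
$$

### 1.2. Previously known results

The two-parameter Littlewood identity is

$$
\sum_\lambda W_\lambda f_{\lambda/\mu}(\mathbf x)=Z(\mathbf x)\,G_\mu(\mathbf x).\tag{2}
$$

Warnaar [W] proved it for zero spins and $\mu=\varnothing$. For equal spins it is the main theorem of Chen and Ding [CD, Theorem 1.1]. The most general version I know allows column-dependent spins and is due to Gavrilova and Korotkikh [GK, Theorem C and its skew form]. Gavrilova [G] and Fischer and Gangl [FG] treated particular boundary parameters, including Pfaffian refinements that reweight the zero parts. All these sums are unbounded.

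Rains and Warnaar [RW, Chapter 4] proved a bounded version for zero spins and $\mu=\varnothing$, extending identities of Macdonald, Stembridge and Ishikawa–Jouhet–Zeng. Fischer [F] proved a bounded non-skew identity for the related Robbins polynomials.

For the measure $W_\lambda f_\lambda/Z$, the known fluctuation theorems concern the length $\lambda'_1$, whose law does not depend on the spin [H, CD]. Limit theorems for the largest parts are known for Schur and shifted Schur measures, which have Pfaffian structure [BR, Ma]. I know of none for $0<q<1$, even at zero spin.

### 1.3. New results

Put

$$
\rho_L(x)=x\prod_{j=1}^L\frac{x-s_j}{1-s_jx},\qquad r_j(x)=a_j+(a_{j+1}+b_{j+1})x+b_jx^2 .
$$

Each $r_j$ is the product of one of $x+a,\ 1+ax$ and one of $x+b,\ 1+bx$.

**Theorem 1.** Let $L\ge0$, $\mu_1\le L$ and $u\in\mathbb C$. If $u\neq0$, take $s_{L+1}=0$. Define the finite sum

$$
\Sigma_\mu(u;\mathbf x)=\sum_{\lambda_1\le L+1}u^{m_{L+1}(\lambda)}\prod_{j=1}^L\theta_j(m_j(\lambda))\;f_{\lambda/\mu}(\mathbf x),
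$$

so that $\Sigma_\mu(0;\mathbf x)=\sum_{\lambda_1\le L}W_\lambda f_{\lambda/\mu}(\mathbf x)$. Put $c=b_{L+1}$ and $\Phi_-(x)=\rho_L(x)r_{L+1}(x)/(x^2-1)$. Then, as rational functions,

$$
\Sigma_\mu(c;\mathbf x)=\sum_{e\in\{\pm1\}^n}\ \prod_i\Phi_{e_i}(x_i)\prod_{i<j}\Pi(x_i^{e_i},x_j^{e_j})\;G_\mu(x_1^{e_1},\ldots,x_n^{e_n}).\tag{3}
$$

More generally, for every $u$,

$$
\Sigma_\mu(u;\mathbf x)=\sum_{S\subseteq\{1,\ldots,n\}}Z(\mathbf x_{S^c})\,Y(\mathbf x_S)\prod_{i\in S}\rho_L(x_i)\prod_{i\in S,\,j\notin S}\Pi(x_i^{-1},x_j)\;G_\mu(\mathbf x_{S^c},\mathbf x_S^{-1}),\tag{4}
$$

where

$$
Y(\mathbf x_S)=\sum_{J\sqcup K=S}\ \prod_{i=0}^{|K|-1}(u-cq^i)\prod_{j\in J}\frac{r_{L+1}(x_j)}{x_j^2-1}\prod_{\substack{i<j\\ i,j\in J}}\Pi(x_i^{-1},x_j^{-1})\prod_{i\in K,\,j\in J}\Pi(x_i^{-1},x_j).
$$

The term $S=\varnothing$ of (4) is the right side of (2), and the other terms give the exact truncation error. Identity (2) follows on letting $L\to\infty$ (§3.4) and is not used in the proof.

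For odd $L$, $c=1$, $\mu=\varnothing$ and zero spins, we have $\Phi_-(x)=x^{L+1}\Phi_+(1/x)$. In that case (3) is the two-parameter identity of Rains and Warnaar.

Now let all spins equal $s\in(-1,0]$, let $(a,b)=(-t\zeta,1/\zeta)$, and fix $x\in(0,1)$. Put $U=1-t$ and $V=\zeta^{-1}-t\zeta$. By [CD, §2.3], the weights $W_\lambda$ are nonnegative if $(t,\zeta)=(1,1)$, or if

$$
0\le t<1,\qquad \zeta>0,\qquad -sU\le V,\qquad -sV\le U.\tag{5}
$$

Let $\lambda$ have the law $\mathbb P(\lambda)=W_\lambda f_\lambda(x,\ldots,x)/Z(x,\ldots,x)$, with $n$ variables. This is the terminal law of the ascending process in [CD]. Define

$$
\kappa_0=\frac{1+s}{1-s},\quad\kappa_1=\frac{1+qx}{1-qx},\quad\kappa_2=\frac{1+x}{1-x},\quad \mathsf m=\frac{\kappa_2-\kappa_1}{\kappa_0},\quad \Lambda=\kappa_2^3-\kappa_1^3-\mathsf m\kappa_0^3>0,
$$

$$
\epsilon=\Big(\frac4{\Lambda n}\Big)^{1/3},\qquad X_i=\kappa_0\,\epsilon\,(\lambda_i-\mathsf mn).
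$$

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the GOE edge point process, so that $\mathfrak a_1$ has the Tracy–Widom GOE law. For a function $\chi$, let $K^\chi_\xi$ be the operator on $L^2(0,\infty)$ with kernel

$$
K^\chi_\xi(u,u')=\int_{1+i\mathbb R}\chi(y)\,e^{y^3/3-(\xi+u+u')y}\,\frac{dy}{2\pi i}.
$$

**Theorem 2.** Fix $0\le q<1$, $-1<s\le0$, $0<x<1$ and $k\ge1$, and let $n\to\infty$.

1. Under (5), $(X_1,\ldots,X_k)\Rightarrow(\mathfrak a_1,\ldots,\mathfrak a_k)$.
2. If $(t,\zeta)=(1,1)$, then $\lambda_{2i-1}=\lambda_{2i}$ and $(X_2,X_4,\ldots,X_{2k})\Rightarrow(\mathfrak a_2,\mathfrak a_4,\ldots,\mathfrak a_{2k})$.
3. If $\zeta=1$ and $t=1-\alpha\epsilon$ with $\alpha\ge0$ fixed, then for every real $\xi$,
$$
\mathbb P(X_1\le\xi)\to\tfrac12\det(1-K^1_\xi)+\tfrac12\det(1-K^{\chi_\alpha}_\xi),\qquad \chi_\alpha(y)=\frac{\alpha-y}{\alpha+y}.
$$

The limit in part 2 is the GSE edge process [FR]. The limit in part 3 is therefore the GSE law at $\alpha=0$. As $\alpha\to\infty$ it tends to $\det(1-K^1_\xi)=F_{\rm GOE}(\xi)$ [FS].

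The largest parts behave differently from the length in two ways. Their centering and scale depend on the spin, and they have no phase transition at $\zeta=1$.

We do not treat Pfaffian refinements, spin $q$-Whittaker functions, or the columns $\lambda'_2,\lambda'_3,\ldots$.

## 2. Quoted results

Put $\omega(x,y)=(x-qy)/(x-y)=\Pi(x^{-1},y)$.

**(Q1)** [M, III.1]. We have $\sum_{\sigma\in S_m}\prod_{i<j}\omega(x_{\sigma(i)},x_{\sigma(j)})=[m]_q!$, where $[m]_q!=(q;q)_m/(1-q)^m$. Consequently $\sum_{|S|=k}\prod_{i\in S,j\notin S}\omega(x_i,x_j)=\binom mk_q$.

**(Q2)** [BP, §1.4]. Take $n$ rows and columns $0,1,2,\ldots$, with weight $\mathsf w_{\upsilon_jx_i,s_j}$ in row $i$ and column $j$. Let one path enter each row from the left, and let the paths exit at the top in columns $\lambda_1\ge\cdots\ge\lambda_n\ge0$. As a rational function of all parameters, the partition function is

$$
\sum_{\sigma\in S_n}\sigma\Bigg(\prod_{i<j}\omega(x_i,x_j)\prod_i\frac{1-q}{1-s_{\lambda_i}\upsilon_{\lambda_i}x_i}\prod_{j<\lambda_i}\frac{\upsilon_jx_i-s_j}{1-s_j\upsilon_jx_i}\Bigg).
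$$

For $s_0=0$ and all $\upsilon_j=1$, it equals $(q;q)_{n-\lambda_1'}\,g_\lambda(\mathbf x)$.

**(Q3)** The skew Cauchy identity [BP, §1.5], with $s_0=0$ and all $\upsilon_j=1$, gives the following. If $\sup|s_j|<1$ and all variables lie in the open unit disc, then

$$
\sum_\mu f_\mu(\mathbf y)\,g_{\mu/\nu}(\mathbf v)=f_\nu(\mathbf y)\,\Pi(\mathbf y;\mathbf v),\qquad \Pi(\mathbf y;\mathbf v)=\prod_{i,j}\Pi(y_i,v_j).
$$

**(Q4)** [S; RRV]. Let $\ell_1>\cdots>\ell_n>0$ have density proportional to $\prod_{i<j}(\ell_i-\ell_j)\,e^{-\sum\ell_i/2}$. These are the eigenvalues of a real Wishart matrix. Then $(\ell_i-4n)/(2^{4/3}n^{1/3})\Rightarrow\mathfrak a_i$, jointly for $i\le k$. The limit points are almost surely distinct.

## 3. Proof of Theorem 1

### 3.1. The shuffle product

We use a shuffle product of Feigin–Odesskii type. A related product is used for the half-space six-vertex model in [GGMW].

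For sequences $A=(A_n)_{n\ge0}$ and $B=(B_n)_{n\geq0}$, whose $n$th terms are symmetric rational functions of $n$ variables, set

$$
(A*B)(\mathbf x)=\sum_SA(\mathbf x_{S^c})\,B(\mathbf x_S)\prod_{i\in S,\,j\notin S}\omega(x_i,x_j).
$$

The product is associative, with unit $\mathbf 1=(1,0,0,\ldots)$. A symmetric function cannot have a simple pole along $x_i=x_j$, so the product creates no such poles.

For a function $h$ of one variable, let $\tau_h$ multiply $A_n$ by $\prod_i h(x_i)$. This map respects $*$. Let $[h]$ be the sequence with terms $\prod_i h(x_i)$, and let $[h]_m$ be its component in $m$ variables.

Suppose $A$ is regular at the origin, and put $\widehat A(z)=\sum_nA_n(0)z^n/(q;q)_n$. Scaling $\mathbf x$ to $0$ and using (Q1) gives $\widehat{A*B}=\widehat A\,\widehat B$.

Put $\varphi_j(x)=\rho_{j-1}(x)/(1-s_jx)$. Grouping equal parts in (Q2) by means of (Q1) gives

$$
f_\lambda=[1]*(s_1^2;q)_{m_1}[\varphi_1]_{m_1}*(s_2^2;q)_{m_2}[\varphi_2]_{m_2}*\cdots,\qquad m_j=m_j(\lambda).\tag{6}
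$$

Let $D_j$ be the sequence of constants $\big((s_j^2;q)_m\theta_j(m)\big)_{m\ge0}$. Then

$$
T_L:=\sum_{\lambda_1\le L}W_\lambda f_\lambda=[1]*\tau_{\varphi_1}D_1*\cdots*\tau_{\varphi_L}D_L.\tag{7}
$$

Define two further sequences by

$$
E[h](\mathbf x)=\prod_ih(x_i)\prod_{i<j}\Pi(x_i,x_j),\qquad \bar E[h](\mathbf x)=\prod_ih(x_i)\prod_{i<j}\Pi(x_i^{-1},x_j^{-1}).
$$

In particular $Z=E[\Phi_+]$.

### 3.2. The case $\mu=\varnothing$

**Lemma 3.** $E[h]*\bar E[-h]=\mathbf 1$.

*Proof.* Since $\tau_h$ respects $*$, it suffices to take $h=1$. For $n\ge1$ the $n$th term is

$$
\sum_{e\in\{\pm1\}^n}e_1\cdots e_n\prod_{i<j}\Pi(x_i^{e_i},x_j^{e_j}).
$$

It changes sign under $x_i\mapsto1/x_i$. It has no pole along $x_i=x_j$, and hence none along $x_ix_j=1$. It is bounded as $x_i\to0$ or $\infty$. So it is constant, and the sign change forces it to vanish. ∎

The next lemma removes one column at a time. Its proof is a residue argument in the style of Izergin and Korepin.

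**Lemma 4.** Let $P_j=[b_j]*E[r_j/(1-x^2)]$. Then

$$
Z=[1]*\tau_xP_1,\qquad \tau_{1-s_jx}P_j=D_j*\tau_{x-s_j}P_{j+1}.\tag{8}
$$

*Proof.* We compare poles, behaviour at infinity, and values at the origin.

*Poles.* For a polynomial $r$, say that $A$ has *type* $r$ if $A=Q*E[r/(1-x^2)]$, where all $Q_n$ are polynomials and $Q_0=1$. Then $A_n$ has at most simple poles, located along $x_i=\pm1$ and $x_ix_j=1$. Moreover,

$$
(1-x_1^2)A_n\big|_{x_1=\pm1}=r(\pm1)\prod_{j>1}\Pi(\pm1,x_j)\;A_{n-1}(x_2,\ldots,x_n),
$$

$$
(1-x_1x_2)A_n\big|_{x_2=1/x_1}=\frac{(1-q)\,r(x_1)r(x_1^{-1})}{(1-x_1^2)(1-x_1^{-2})}\prod_{j>2}\Pi(x_1,x_j)\Pi(x_1^{-1},x_j)\;A_{n-2}(x_3,\ldots,x_n).
$$

Indeed, only terms with $1\in S$, respectively $1,2\in S$, contribute. Each remaining variable produces the displayed factor whether or not it lies in $S$, because $\omega(x,y)=\Pi(x^{-1},y)$.

These recursions depend on $r$ only through $r(1)$, $r(-1)$ and $r(x)r(1/x)$. We have

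$$
r_j(1)=p(1),\qquad r_j(-1)=(-1)^jp(-1),\qquad r_j(x)r_j(1/x)=p(x)p(1/x).
$$

The two sides of the first identity in (8) have types $p$ and $xr_1$. Those of the second have types $(1-s_jx)r_j$ and $(x-s_j)r_{j+1}$. In each case the two sides therefore satisfy the same recursions.

*Infinity.* Let $x_1\to\infty$ in $P_j$. For $1\notin S$, the factors involving $x_1$ tend to $b_jq^{|S|}$ in the term $S$, and to $-b_jq^{|S|}$ in the term $S\cup\{1\}$. The other factors of these two terms agree. Hence $P_j=O(1/x_1)$, and both sides of both identities are bounded as $x_1\to\infty$.

*The origin.* We have $\widehat P_j=1/(a_jz,b_jz;q)_\infty$. Thus the second identity holds at the origin by the definition (1). Both sides of the first equal $1$ there.

Now use induction on $n$, the case $n=0$ being trivial. By the recursions, the difference of the two sides has no poles. It is a symmetric polynomial that is bounded in $x_1$ and vanishes at the origin, so it is zero. ∎

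Applying $\tau_{\varphi_j}$ to the second identity gives $\tau_{\rho_{j-1}}P_j=\tau_{\varphi_j}D_j*\tau_{\rho_j}P_{j+1}$. Iterating and using (7),

$$
Z=T_L*\tau_{\rho_L}P_{L+1}=T_L*[c\rho_L]*E[-\Phi_-].\tag{9}
$$

Lemma 3 now gives

$$
T_L*[c\rho_L]=Z*\bar E[\Phi_-].\tag{10}
$$

If $s_{L+1}=0$ then $\varphi_{L+1}=\rho_L$. So (6) shows that $\Sigma_\varnothing(u;\cdot)=T_L*[u\rho_L]$.

Let $D$ be the sequence of constants $\prod_{i=0}^{m-1}(u-cq^i)$, $m\ge0$. By the $q$-binomial theorem, $\widehat D=(cz;q)_\infty/(uz;q)_\infty$, so $[u]=[c]*D$. Therefore

$$
\Sigma_\varnothing(u;\cdot)=Z*\bar E[\Phi_-]*\tau_{\rho_L}D=Z*\tau_{\rho_L}Y.\tag{11}
$$

This is (4) for $\mu=\varnothing$.

### 3.3. General $\mu$

We use a triangular vanishing argument, as in the theory of interpolation polynomials. By continuity we may assume that $q>0$, that $s_1,\ldots,s_L$ are nonzero, and that no ratio of two of them is an integer power of $q$. Set all later spins to zero.

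For a partition $\pi$ with $\pi_1\le L$, let $\mathbf y_\pi$ be the union of the strings

$$
(s_j,\,qs_j,\,\ldots,\,q^{m_j(\pi)-1}s_j),\qquad 1\le j\le L.
$$

The entries are distinct, so shuffle products can be evaluated term by term. Since $\omega(qy,y)=0$, a nonzero term never assigns an entry of a string to a later factor than its predecessor. Also $\rho_k(s_j)=0$ for $k\ge j$. This has two consequences.

**(a)** In $(A*\tau_{\rho_L}B)(\mathbf y_\pi,\mathbf x)$, only terms assigning all of $\mathbf y_\pi$ to $A$ survive.

**(b)** We have $f_\mu(\mathbf y_\pi)=0$ unless $\mu\subseteq\pi$, and $f_\pi(\mathbf y_\pi)\ne0$. Indeed, in (6) the $j$th string can be assigned only to factors of index at most $j$. This forces $\mu'_j\le\pi'_j$ for all $j$. For $\mu=\pi$, the only surviving term assigns string $j$ to factor $j$, and it is nonzero by our assumptions.

By (9), (a) and (b), we have $\sum_\nu W_\nu f_\nu(\mathbf y_\pi)=Z(\mathbf y_\pi)$. Multiply (Q3) by $W_\nu$ and sum over $\nu$ to get

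$$
\sum_{\mu\subseteq\pi}f_\mu(\mathbf y_\pi)\,G_\mu(\mathbf v)=Z(\mathbf y_\pi)\,\Pi(\mathbf y_\pi;\mathbf v).\tag{12}
$$

The sum is finite, so (12) is an identity of rational functions of $\mathbf v$.

Now evaluate (11) at $(\mathbf y_\pi,\mathbf x)$ with $\mathbf x$ generic. By branching, the left side is $\sum_{\mu\subseteq\pi}f_\mu(\mathbf y_\pi)\Sigma_\mu(u;\mathbf x)$. By (a), the right side is

$$
\sum_SC_S(\mathbf x)\,Z(\mathbf y_\pi)\,\Pi(\mathbf y_\pi;\mathbf x_{S^c},\mathbf x_S^{-1}),
$$

where $C_S$ is the coefficient of $G_\mu$ in the term $S$ of (4). Apply (12) with $\mathbf v=(\mathbf x_{S^c},\mathbf x_S^{-1})$. If $\Delta_\mu$ denotes the difference of the two sides of (4), we obtain

$$
\sum_{\mu\subseteq\pi}f_\mu(\mathbf y_\pi)\,\Delta_\mu=0 .
$$

By (b) and induction on $|\pi|$, every $\Delta_\pi$ vanishes. This proves (4). For $u=c$ only $K=\varnothing$ contributes to $Y$, which gives (3). ∎

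### 3.4. The unbounded identity

Suppose $\sup|s_j|<1$, so that $\rho_L\to0$ locally uniformly in the unit disc. Take $u=0$. The other factors on the right of (4) take only finitely many forms as $L$ varies.

Hence the terms with $S\ne\varnothing$ tend to zero uniformly on any torus $|x_i|=R_i$ with distinct radii $\sup|s_j|<R_i<1$. By the maximum principle, the truncated sums converge to $ZG_\mu$ throughout the unit polydisc. This is (2).

## 4. Proof of Theorem 2

We turn (10) into a series of contour integrals, whose terms have limits independent of $q$ and $s$. An energy estimate allows us to pass to the limit in the series. We then identify the limit at $q=s=0$.

We treat two regimes together.

- **Regime A:** (5) holds, and we put $d=1$. Here $V\ge0$, so $(t\zeta)^2\le t$ and $-1<a\le0$.
- **Regime B:** $b=1$ and $a=-t=-1+\alpha\epsilon$ with $\alpha\ge0$, and we put $d=2$.

For use in §4.5, we allow $x=e^{-1/n^2}$ as well as fixed $x$. In both cases

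$$
\kappa_2-\kappa_1\asymp\mathsf m\asymp\kappa_2,\qquad \kappa_2\epsilon\asymp n^{-1/3},\qquad \epsilon^{-1}=O(n^{7/3}).\tag{13}
$$

Throughout, $n$ is large and $C$ denotes positive constants independent of $n$. Write

$$
\langle A\rangle=\frac{A_n(x,\ldots,x)}{Z_n(x,\ldots,x)},\qquad \beta_\gamma(z)=\frac{z-\gamma}{1-\gamma z},\qquad H=\Big(\frac{\beta_{qx}}{\beta_x}\Big)^n,\qquad \bar l=\kappa_0\epsilon(l-\mathsf mn).
$$

### 4.1. A contour integral

The following residue calculation is of the kind used for Macdonald processes in [BC].

**Lemma 5.** Let $\Omega_1\supseteq\cdots\supseteq\Omega_h$ be compact convex subsets of the open unit disc, with $0$ and $x$ in their interiors. Let $A^{(i)}$ be a symmetric rational function of a block of $n_i$ variables. Assume that $A^{(i)}/\prod_z zp(z)$ is holomorphic near $\Omega_i^{n_i}$. Then

$$
\langle Z*A^{(1)}*\cdots*A^{(h)}\rangle=\oint\prod_i\frac{A^{(i)}}{n_i!}\prod_{\{z,z'\}}\frac{\Pi(z,z')}{\omega(z,z')\omega(z',z)}\prod_{(z,z')}\frac{\Pi(z,z')}{\omega(z,z')}\prod_z\frac{(1-qz^2)H(z)}{(1-q)p(z)}\frac{dz}{2\pi iz}.
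$$

Here block $i$ is integrated over $\partial\Omega_i$. The product over $\{z,z'\}$ runs over unordered pairs in the same block. The product over $(z,z')$ runs over pairs with $z$ in an earlier block than $z'$.

*Proof.* Take distinct $x_1,\ldots,x_n$ near $x$, and replace $H(z)$ by $\prod_l\omega(z,x_l)/\Pi(z,x_l)$. The stated case follows by continuity.

By (Q1) and symmetry, within a block of size $m$ we may replace

$$
\frac1{m!}\prod_{i\ne j}\omega(z_i,z_j)^{-1}\qquad\text{by}\qquad\frac1{[m]_q!}\prod_{i<j}\omega(z_i,z_j)^{-1}.
$$

Number all variables consecutively, and integrate the last one first. The poles $z_j=z_i/q$ with $i<j$ lie outside its contour, so only the poles $z_j=x_l$ contribute. After taking such a residue, the factors $\omega(z_i,x_l)^{-1}$ cancel $\omega(z_i,x_l)$ for every remaining variable. We may therefore repeat the step with $x_l$ removed.

Since $\operatorname{Res}_{z=x_l}\omega(z,x_l)=(1-q)x_l$, the result is a sum over injective assignments of the $x_l$ to the variables. Summing over orderings within each block cancels the factors $[m]_q!$, by (Q1). What remains is the sum defining the shuffle product, with $Z(\mathbf x_{S^c})$ replaced by

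$$
\prod_{\substack{i<j\\ i,j\in S}}\Pi(x_i,x_j)\prod_{i\in S}\Big(\frac{1-qx_i^2}{p(x_i)}\prod_{l=1}^n\Pi(x_i,x_l)^{-1}\Big).
$$

Here $S$ is the set of assigned indices. This expression equals $Z(\mathbf x_{S^c})/Z(\mathbf x)$. ∎

### 4.2. Two estimates

When a block is a component of $\bar E[\Phi_-]$, each pair of its variables carries the total factor

$$
B(z,z')=\frac{\Pi(z,z')\,\Pi(1/z,1/z')}{\omega(z,z')\,\omega(z',z)}=\frac{(z-z')^2(1-qzz')(zz'-q)}{(z-qz')(z'-qz)(1-zz')^2}.
$$

Bounding these factors one at a time would not give a summable series. We instead use positivity of a regularized electrostatic energy, an idea that goes back to Onsager.

**Lemma 6.** If $|z_i|^2=\varrho\in(0,1)$ for all $i$, and $q\le\varrho^2$, then

$$
\prod_{i<j}|B(z_i,z_j)|\le\prod_i\frac{2\,|1-z_i^2|}{1-\varrho}.
$$

*Proof.* Let $z,z'$ have arguments $\vartheta,\vartheta'$, and put $e_\pm=e^{i(\vartheta\pm\vartheta')}$. We have $|zz'-q|=\varrho\,|1-q\varrho^{-1}e_+|$ and $\varrho|1-e_-|^2\le|1-\varrho e_-|^2$. Hence

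$$
|B(z,z')|\le\frac{|1-\varrho e_-|^2}{|1-qe_-|^2}\cdot\frac{|1-q\varrho e_+|\,|1-q\varrho^{-1}e_+|}{|1-\varrho e_+|^2}=:e^{-\mathcal K(\vartheta,\vartheta')}.
$$

Expanding the logarithms gives

$$
\mathcal K(\vartheta,\vartheta')=\sum_{j\ge1}\frac2j\Big[(\gamma_j-\gamma'_j)\cos j\vartheta\cos j\vartheta'+(\gamma_j+\gamma'_j)\sin j\vartheta\sin j\vartheta'\Big],
$$

where $\gamma_j=\varrho^j-q^j$ and $\gamma'_j=\varrho^j-q^j(\varrho^j+\varrho^{-j})/2$.

The hypothesis gives $0\le\gamma'_j\le\gamma_j$, so $\mathcal K$ is positive semidefinite. Therefore

$$
-\sum_{i<j}\mathcal K(\vartheta_i,\vartheta_j)\le\frac12\sum_i\mathcal K(\vartheta_i,\vartheta_i).
$$

Finally, $q\varrho\le q/\varrho\le\sqrt q$ gives

$$
e^{\mathcal K(\vartheta,\vartheta)/2}\le\frac{(1-q)\,|1-z^2|}{(1-\sqrt q)(1-\varrho)}\le\frac{2\,|1-z^2|}{1-\varrho}.\qquad∎
$$

Parametrize the circle $|z|=e^{-\epsilon}$ by $z=e^{-\epsilon y}$, where $y=1+i\eta$ and $|\eta|\le\pi/\epsilon$.

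**Lemma 7.** Let $\psi$ be $\rho_l$ or $\varphi_l$, and suppose $\bar l\to\xi\in\mathbb R$.

1. For fixed $\eta$, $\ \psi(z)H(z)\to\psi(1)\,e^{y^3/3-\xi y}$.
2. On the circle, $|\psi H|\le C\exp(-|\eta|^{1/4}/C)$.
3. If $|z|\le e^{-\epsilon}$ and $\operatorname{Re}z\le0$, then $|\psi H|\le C\exp(-n^{2/3}/C)$.

*Proof.* Since $\rho_l=z\beta_s^l$ and $\varphi_l=z\beta_s^{l-1}/(1-sz)$, it suffices to treat $\beta_s^lH$.

Put $v=(1-z)/(1+z)$. Then $\beta_s,\beta_{qx},\beta_x$ equal $(1-\kappa_iv)/(1+\kappa_iv)$ for $i=0,1,2$ respectively.

On the circle, $v=\tanh(\epsilon y/2)$. The choice of $\mathsf m$ cancels the linear terms of order $n$. For fixed $y$ we get

$$
\log(\beta_s^lH)=-\bar l\,y+\tfrac23n\Lambda v^3+O(n\kappa_2^5\epsilon^5)+o(1)\to-\xi y+y^3/3 .
$$

This proves part 1.

The logarithms of the three moduli are $-\operatorname{artanh}\Theta_i$, where

$$
\Theta_i=\frac{2\kappa_i\operatorname{Re}v}{1+\kappa_i^2|v|^2}.
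$$

On the circle this becomes

$$
\Theta_i=\frac{\kappa_i\tanh\epsilon}{Q_i},\qquad Q_i=1+(\kappa_i^2-1)\varpi,\qquad \varpi=\frac12\Big(1-\frac{\cos\epsilon\eta}{\cosh\epsilon}\Big)\ge\frac{\epsilon^2\eta^2}{C}.
$$

Note that $\kappa_0^2\le Q_0\le1\le Q_1\le Q_2$. For small $\Theta\geq 0$ we have $\Theta\le\operatorname{artanh}\Theta\le\Theta+\Theta^3$. Together with (13), this yields

$$
\begin{aligned}
\log\big(|\beta_s|^{\mathsf mn}|H|\big)&\le n\big(\Theta_2^3+\Theta_2-\Theta_1-\mathsf m\Theta_0\big)\\
&\le n(\kappa_2\epsilon)^3-n(\kappa_2-\kappa_1)(1-Q_2^{-1})\tanh\epsilon\\
&\le C-\min(\eta^2,n^{2/3})/C .
\end{aligned}
$$

The remaining factor $|\beta_s|^{l-\mathsf mn}$ is bounded, because $\Theta_0\asymp\epsilon$. Since $|\eta|\le Cn^{7/3}$, part 2 follows.

If $\operatorname{Re}z\le0$, then $|v|\ge1$. Hence $\Theta_2\le\Theta_1$ and $|H|\le1$. By the maximum principle, $|\beta_s|\le e^{-\epsilon/C}$ on $|z|\le e^{-\epsilon}$. Since $\epsilon l\asymp n^{2/3}$, part 3 follows. ∎

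### 4.3. The limit of the series

**Proposition 8.** Let $L$ be even. Take $c=b$, or in Regime B either $c=b$ or $c=a$. Let $k\ge0$, and for each $i\le k$ fix one of the choices $\psi_i=\rho_{l_i}$ or $\psi_i=\varphi_{l_i}$. Suppose $\bar L\to\xi_0$ and $\bar l_i\to\xi_i$. Then

$$
\epsilon^{-k}\big\langle T_L*[c\rho_L]*[\psi_k]_d*\cdots*[\psi_1]_d\big\rangle\to J_c(\xi_0;\xi_1,\ldots,\xi_k)\prod_{i=1}^k\frac{\psi_i(1)^d}{N_d},
$$

where $N_1=p(1)$ and $N_2=1-q$.

The function $J_c$ is continuous. It depends only on the regime and, in Regime B, on $\alpha$ and the choice of $c$. For $k=0$ it equals $\det(1-K^\chi_{\xi_0})$, where $\chi=\chi_\alpha$ for $c=b$ in Regime B, and $\chi=1$ otherwise.

*Proof.* Substitute (10), and split $\bar E[\Phi_-]$ into its components in $m=0,1,2,\ldots$ variables. Apply Lemma 5 to each term. For the first block use the disc $|z|\le e^{-\epsilon}$. For the $k$ later blocks use its intersection with $\{\operatorname{Re}z\ge-\zeta/2\}$, which contains no zero of $p$.

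For the first block, $r_{L+1}/p$ equals $(z+a)/(1+az)$ if $c=b$, and equals $1$ if $c=a$ in Regime B. It is holomorphic and bounded by $1$ in the unit disc, so Lemma 5 applies. At $z=e^{-\epsilon y}$ it tends to $\chi(y)$.

*Pointwise limits.* On the circle, $dz/(2\pi iz)$ becomes $\epsilon\,d\eta/2\pi$. Besides Lemma 7(1), we have

$$
\frac{1-qz^2}{1-q}\to1,\qquad\frac{\epsilon}{1-z^2}\to\frac1{2y},\qquad B(z,z')\to\Big(\frac{y-y'}{y+y'}\Big)^2,\qquad\frac{\Pi(z,z')}{\omega(z,z')}\to\frac{y'-y}{y'+y}.
$$

For a later block in Regime A, $1/p(z)\to1/p(1)$. For a later block $\{z,z'\}$ in Regime B,

$$
\frac\epsilon{p(z)}\to\frac1{2(\alpha+y)},\qquad\frac1{\epsilon\,\omega(z',z)}\to\frac{y-y'}{1-q}.
$$

Thus each later block contributes a factor $\epsilon\,\psi_i(1)^d/N_d$. After these factors are removed, the limiting integrand has only the stated dependence on the parameters.

*Domination.* Lemma 6 with $\varrho=e^{-2\epsilon}$ gives, for the first block,

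$$
\prod_{i<j}|B(z_i,z_j)|\prod_{i=1}^m\frac{\epsilon}{|1-z_i^2|}\le C^m.
$$

Let $z'$ belong to a later block, and let $z$ be any other variable. Then $|z-qz'|\ge1/C$ by convexity, and $|1-zz'|\ge\epsilon$. The identity $z-z'=z(1-zz')-z'(1-z^2)$ therefore gives

$$
\Big|\frac{\Pi(z,z')}{\omega(z,z')}\Big|\le C\Big(1+\frac{|1-z^2|}\epsilon\Big).
$$

This is at most $C|y|$ when $z$ is on the circle. Each variable occurs as $z$ in at most $dk$ such factors.

On the later contours, $|1/p|\le C$ in Regime A and $|1/p|\le C/\epsilon$ in Regime B. Within a later block, $|\omega(z',z)|^{-1}\le C|z-z'|$.

Suppose first that all variables lie on the circle. By these bounds and Lemma 7(2), the $m$th integrand times $\epsilon^{-k}$ is at most

$$
\frac{C^{m+1}}{m!}\prod|y|^{C}\exp(-|\eta|^{1/4}/C).
$$

The product is over all variables, and $C$ does not depend on $m$. This bound is integrable, and its integrals are summable in $m$.

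If some later variable lies on the segment $\operatorname{Re}z=-\zeta/2$, use Lemma 7(3) for that variable. The contribution is at most $C^{m+1}\epsilon^{-C}\exp(-n^{2/3}/C)/m!$. Its sum over $m$ tends to zero by (13).

Dominated convergence now gives the limit and its continuity.

For $k=0$, the Cauchy determinant turns the limit into

$$
\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{(1+i\mathbb R)^m}\det\Big[\frac1{y_i+y_j}\Big]\prod_i\chi(y_i)\,e^{y_i^3/3-\xi_0y_i}\frac{dy_i}{2\pi i}.
$$

Substituting $1/(y+y')=\int_0^\infty e^{-(y+y')u}du$ gives the Fredholm series of $\det(1-K^\chi_{\xi_0})$. ∎

The proposition holds along every convergent sequence of scaled positions. So the convergence is uniform when these positions stay bounded.

### 4.4. Passing to probabilities

Let $L<l_k<\cdots<l_1$ have bounded scaled positions, with $L$ even. Put

$$
M=[\varphi_{l_k}]_d*\cdots*[\varphi_{l_1}]_d,\qquad R_j=\langle T_L*[\rho_L]_j*M\rangle .
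$$

Let $\mathcal E$ be the event that the parts exceeding $L$ are exactly $l_1,\ldots,l_k$, each with multiplicity $d$. By (6),

$$
\mathbb P(\mathcal E)=R_0\prod_i(s^2;q)_d\,\theta_{l_i}(d).\tag{14}
$$

Proposition 8 controls $\mathcal S(c)=\langle T_L*[c\rho_L]*M\rangle=\sum_jc^jR_j$. We must extract $R_0$ from it.

**Every $R_j$ is nonnegative.** In (Q2), insert between columns $L$ and $L+1$ an extra column with spin $-1$ and $\upsilon=0$. Its four vertex weights are $1,\ q^i,\ 1-q^{i+1},\ 0$. The weights of all other columns are also nonnegative.

For the extra column, both $(\upsilon x-s)/(1-s\upsilon x)$ and $1/(1-s\upsilon x)$ equal $1$. If $j$ paths exit through it, it therefore inserts a positive multiple of $[\rho_L]_j$ into (6) and leaves the later factors unchanged. Since $W_\lambda\ge0$, the claim follows.

By (Q1), $[\rho_L]_{j-d}*[\rho_L]_d=\binom jd_q[\rho_L]_j$, and $\binom jd_q\ge1$. Proposition 8 with $k+1$ later blocks gives

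$$
0\le\sum_{j\ge d}b^{j-d}R_j\le\big\langle T_L*[b\rho_L]*[\rho_L]_d*M\big\rangle=O(\epsilon^{k+1}).
$$

In Regime A it follows that

$$
R_0=\mathcal S(b)+O(\epsilon^{k+1}).\tag{15}
$$

In Regime B, the number $((-t)^j+t)/(1+t)$ equals $1$ for $j=0$, equals $0$ for $j=1$, and lies in $[0,1]$ for all $j$. Hence

$$
R_0=\frac{\mathcal S(a)+t\,\mathcal S(b)}{1+t}+O(\epsilon^{k+1}).\tag{16}
$$

For $k=0$ we have $R_0=\mathbb P(\lambda_1\le L)$. So (16) and Proposition 8 prove **part 3** of Theorem 2, after placing the threshold between consecutive even integers.

Next take disjoint bounded intervals $I_1>\cdots>I_k$, each open on the left and closed on the right. Put $\xi_0=\inf I_k$, and let $L$ be the largest even integer with $\bar L\le\xi_0$. Summing (14) over $\bar l_i\in I_i$ gives a Riemann sum of mesh $\kappa_0\epsilon$.

In Regime A, (1) shows that $(1-s^2)\theta_l(1)$ alternates between $V+sU$ and $U+sV$. Its average is $(1+s)p(1)/2$. Multiplying by $\varphi_l(1)/N_1=1/((1-s)p(1))$ gives $\kappa_0/2$. By (15),

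$$
\mathbb P\big(X_i\in I_i\ (i\le k),\ \lambda_{k+1}\le L\big)\to2^{-k}\int_{I_1\times\cdots\times I_k}J_b .\tag{17}
$$

At $(t,\zeta)=(1,1)$, the series (1) equals $(s^2z^2;q^2)_\infty/(z^2;q^2)_\infty$. So all multiplicities are even, and $(s^2;q)_2\theta_l(2)=(1-s^2)(1-q)$. Multiplying by $\varphi_l(1)^2/N_2$ gives $\kappa_0$. By (16),

$$
\mathbb P\big(X_{2i}\in I_i\ (i\le k),\ \lambda_{2k+2}\le L\big)\to\frac12\int_{I_1\times\cdots\times I_k}(J_a+J_b).\tag{18}
$$

The right sides of (17) and (18) do not depend on $q$, $s$ or $x$. That of (17) does not depend on $t$ or $\zeta$ either.

### 4.5. Identification of the limits

It now suffices to compute each limit for one choice of parameters. Take $q=s=0$, $(t,\zeta)=(0,1)$, and $x=e^{-\delta}$ with $\delta=n^{-2}$. Then $W_\lambda=1$, and $f_\lambda$ is the Schur polynomial.

Put $h_i=\lambda_i+n-i$, $\Delta(h)=\prod_{i<j}(h_i-h_j)$ and $C_n=\prod_{j<n}j!$. By Weyl's dimension formula, the law of $h$ is proportional to $\Delta(h)x^{\sum h_i}$. By (2), the total mass of these weights is

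$$
C_n\,x^{\binom n2}(1-x)^{-n}(1-x^2)^{-\binom n2}.
$$

Let $\tilde h_1>\cdots>\tilde h_n>0$ have density proportional to $\Delta(\tilde h)e^{-\delta\sum\tilde h_i}$. Riemann sums and scaling in the preceding formula show that this weight has total mass $C_n\delta^{-n}(2\delta)^{-\binom n2}$.

By multilinearity of the Vandermonde determinant, its integral over the cube $\prod_i[h_i,h_i+1)$ is

$$
\Big(\frac{1-x}{\delta}\Big)^n\Delta(h)\,x^{\sum h_i}.
$$

So $h$ has the law of $(\lfloor\tilde h_i\rfloor)_i$, conditioned on these integers being distinct. The conditioning event has probability $(\delta/\sinh\delta)^{\binom n2}$, which tends to $1$.

The numbers $2\delta\tilde h_i$ have the law in (Q4). Moreover, $2\delta\,\mathsf mn=4n+o(1)$ and $\epsilon\sim2\delta/(2^{4/3}n^{1/3})$. Hence $X_i\Rightarrow\mathfrak a_i$ jointly for this choice of parameters.

Choose the endpoints of the intervals outside the countable set of possible atoms of the $\mathfrak a_i$. The right side of (17) must then equal

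$$
\mathbb P\big(\mathfrak a_i\in I_i\ (i\le k),\ \mathfrak a_{k+1}\le\xi_0\big).\tag{19}
$$

For the same random $\lambda$, consider $\nu=(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\ldots)$. It is the unique partition with even columns such that $\lambda/\nu$ is a horizontal strip. By the Pieri rule, its law is proportional to the Schur polynomial of $\nu$. This is our measure for $q=s=0$ and $(t,\zeta)=(1,1)$. So the right side of (18) equals (19) with each $\mathfrak a_i$ replaced by $\mathfrak a_{2i}$.

Return to general parameters satisfying (5), and let $O\subseteq\mathbb R^k$ be open. Partition $\mathbb R$ into short intervals as above. The events in (17), taken over all boxes $I_1\times\cdots\times I_k\subseteq O$ with $I_1>\cdots>I_k$, are disjoint.

By Fatou's lemma and (19), $\liminf_n\mathbb P((X_1,\ldots,X_k)\in O)$ is at least the probability of the following event: $\mathfrak a_1,\ldots,\mathfrak a_{k+1}$ lie in distinct intervals, and the box containing $(\mathfrak a_1,\ldots,\mathfrak a_k)$ lies in $O$. The $\mathfrak a_i$ are almost surely distinct. Letting the mesh tend to zero therefore gives

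$$
\liminf_n\mathbb P\big((X_1,\ldots,X_k)\in O\big)\ge\mathbb P\big((\mathfrak a_1,\ldots,\mathfrak a_k)\in O\big).
$$

The portmanteau theorem proves **part 1**. The same argument with (18) proves **part 2**. ∎
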